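\documentclass{amsart}
\usepackage{amssymb}

\title{On products of $\mathfrak{sl}_n$ characters beyond the alcoved polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Consider dominant weights of $\mathfrak{sl}_n$ with $\lambda+\mu=\nu+\rho$. Speyer, proving a conjecture of Lam, Postnikov and Pylyavskyy, showed that $V_\lambda\otimes V_\mu$ embeds in $V_\nu\otimes V_\rho$ if $\nu$ and $\rho$ lie in the smallest alcoved polytope containing $\lambda$ and $\mu$. We prove that the converse holds exactly when $n\le 3$. For every $n\ge4$, and for all $(\lambda,\mu)$ in an open cone, we construct containments with $\nu,\rho$ outside the polytope. The construction is sharp for rectangles with two rows. For an explicit class of pairs $(\lambda,\mu)$, which contains another open cone, we prove that containment of modules, containment of supports and the alcoved condition are all equivalent.
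\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write a dominant weight of $\mathfrak{sl}_n$ as a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n=0)$, so that the fundamental weights are $\omega_k=(1^k,0^{n-k})$. The irreducible module with highest weight $\lambda$ is denoted by $V_\lambda$, and its character by $\chi_\lambda$. One has
$$\chi_\lambda\chi_\mu=\sum_\kappa c_{\lambda,\mu}^\kappa\,\chi_\kappa ,$$
where the $c_{\lambda,\mu}^\kappa$ are the Littlewood-Richardson coefficients. Here $\kappa$ runs over partitions of $|\lambda|+|\mu|$ with at most $n$ parts, and $\chi_\kappa$ depends only on $\kappa$ modulo $(1,\dots,1)$; see \cite{Sta}. The \emph{support} of $V_\lambda\otimes V_\mu$ is the set of irreducible modules occurring in it.

When is $V_\lambda\otimes V_\mu$ contained in $V_\nu\otimes V_\rho$? This question and its version for Schur functions are the subject of \cite{BM, CFS, DP, LPP, McN, PvW}, among other papers. We study it for two products with the same highest weight, that is, for $\lambda+\mu=\nu+\rho$.

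The \emph{minimal alcoved polytope} $P_{\lambda,\mu}$ consists of the points $\tau$ such that each difference $\tau_i-\tau_j$ is weakly between $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$. The following statement was conjectured by Lam, Postnikov and Pylyavskyy. Dobrovolska and Pylyavskyy \cite{DP} proved it at the level of supports, Chari, Fourier and Sagaki \cite{CFS} proved it for $n=3$, and Speyer settled it in general.

\begin{theorem}\label{speyer}
{\rm \cite{Spe}} \
Suppose that $\lambda+\mu=\nu+\rho$ and that $\nu,\rho\in P_{\lambda,\mu}$. Then $V_\lambda\otimes V_\mu$ is contained in $V_\nu\otimes V_\rho$.
\end{theorem}

Le and Nguyen \cite{LN} extended Theorem \ref{speyer} to skew shapes. A proof by fusion products, which also covers type $C$, is given in \cite{Fus}. These extensions keep a hypothesis of alcoved type. For $\mathfrak{sl}_2$ that hypothesis is necessary, by the Clebsch-Gordan formula, and one may wonder whether Theorem \ref{speyer} accounts for all containments with equal highest weights. Our main result shows that it does not.

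\begin{theorem}\label{main}
Let $2\le k\le n-2$, and let $t$ be an integer with
$$0\le t\le \mu_k-\mu_{k+1}-\max(\lambda_1-\lambda_{n-1},\ \lambda_2-\lambda_n).$$
Then $V_\lambda\otimes V_\mu$ is contained in $V_{\lambda+t\omega_k}\otimes V_{\mu-t\omega_k}$.
\end{theorem}

The point is that $\lambda_1-\lambda_n$ is absent from the hypothesis. If $t>0$ and $\lambda_1-\lambda_n\ge\mu_1-\mu_n$, then $\lambda+t\omega_k$ is not in $P_{\lambda,\mu}$. The two weights move further apart along the highest root, and yet no multiplicity decreases. The proof is an explicit injection and does not use Theorem \ref{speyer}.

\begin{example}
Take $\lambda=(2,1,1,0)$, $\mu=(2,2,0,0)$, $k=2$ and $t=1$. Then $\nu=(3,2,1,0)$ and $\rho=(1,1,0,0)$ lie outside $P_{\lambda,\mu}$, while
$$\chi_\lambda\chi_\mu=\chi_{(4,3,1,0)}+\chi_{(3,3,2,0)}+\chi_{(3,1,0,0)}+\chi_{(2,2,0,0)}+\chi_{(2,1,1,0)},$$
$$\chi_\nu\chi_\rho-\chi_\lambda\chi_\mu=\chi_{(4,2,2,0)}.$$
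\end{example}

For rectangles with two rows the bound is exact.

\begin{theorem}\label{sharp}
Let $n\ge4$ and $0<t\le v$. For any $\lambda$ the following are equivalent:
\begin{enumerate}
\item $V_\lambda\otimes V_{v\omega_2}$ is contained in $V_{\lambda+t\omega_2}\otimes V_{(v-t)\omega_2}$;
\item the support of the first product is contained in that of the second;
\item $v-t\ge\max(\lambda_1-\lambda_{n-1},\ \lambda_2-\lambda_n)$.
\end{enumerate}
\end{theorem}

We also find a condition on $(\lambda,\mu)$ which rules out containments of this new kind. For $i<j$ let $S_{ij}=S_{ij}(\lambda,\mu)$ be the closed real segment with endpoints $\lambda_i+\mu_j$ and $\lambda_j+\mu_i$. Call the pair $(\lambda,\mu)$ \emph{exposed} if no $S_{ij}$ is covered by the interiors of the segments $S_{i+r,j-r}$ with $1\le r<(j-i)/2$. The pair in the example is not exposed, as $S_{14}=\{2\}$ and $S_{23}=[1,3]$.

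\begin{theorem}\label{converse}
Let $(\lambda,\mu)$ be exposed, and let $\lambda+\mu=\nu+\rho$. The following are equivalent:
\begin{enumerate}
\item $V_\lambda\otimes V_\mu$ is contained in $V_\nu\otimes V_\rho$;
\item the support of the first product is contained in that of the second;
\item $\nu,\rho\in P_{\lambda,\mu}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cones}
The converse of Theorem \ref{speyer} is true if and only if $n\le3$. For each $n\ge4$ there is a nonempty open cone of pairs $(\lambda,\mu)$ at every lattice point of which the converse fails for some $(\nu,\rho)$, and another at every lattice point of which it holds for all $(\nu,\rho)$.
\end{corollary}

These results fall short of a full classification. For a general pair which is not exposed we have no necessary and sufficient condition, and we do not know whether conditions (1) and (2) of Theorem \ref{converse} remain equivalent.

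In Section \ref{lr} we put the Littlewood-Richardson rule in a convenient form and prove Lemma \ref{slack}, the estimate on which Theorem \ref{main} rests. In Section \ref{prv} we recall the smallest component of a tensor product and derive from it a necessary condition, Lemma \ref{major}. Section \ref{proof} combines these tools to prove the statements above.

\section{Littlewood-Richardson arrays}\label{lr}

Fix partitions $\lambda,\mu,\kappa$ with at most $n$ parts. By an \emph{array} we mean an upper triangular integer matrix $x=(x_{ij})_{i,j=1}^n$ with
\begin{equation}\label{sums}
\sum_j x_{ij}=\mu_i,\qquad \sum_i x_{ij}=\kappa_j-\lambda_j .
\end{equation}
Put
$$a_{ij}=\lambda_j+\sum_{l\le i}x_{lj},\qquad b_{ij}=\sum_{l\le j}x_{il},$$
so that $a_{0j}=\lambda_j$. For $1\le i\le j\le n-1$ define
$$C_{ij}=a_{i-1,j}-a_{i,j+1},\qquad L_{ij}=b_{ij}-b_{i+1,j+1}.$$

\begin{definition}
Let $\mathcal A$ be the set of arrays with $x_{ij}\ge0$ for all $i<j$, and with all $C_{ij}\ge0$ and all $L_{ij}\ge0$.
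\end{definition}

The diagonal of an array in $\mathcal A$ is nonnegative as well, because $L_{ii}=x_{ii}-x_{i+1,i+1}$ and $x_{nn}=\mu_n$. Read $x_{ij}$ as the number of letters $i$ in row $j$ of a filling of $\kappa/\lambda$ with weakly increasing rows. The inequalities $C_{ij}\ge0$ then say that the columns increase strictly, and the inequalities $L_{ij}\ge0$ say that the reverse reading word is a lattice word. Thus the Littlewood-Richardson rule takes the following form; see \cite{Sta, PV}.

\begin{theorem}\label{rule}
We have $c_{\lambda,\mu}^\kappa=|\mathcal A|$.
\end{theorem}

For the rest of this section let $k$ and $t$ satisfy the hypothesis of Theorem \ref{main}, and set
$$\nu=\lambda+t\omega_k,\qquad \rho=\mu-t\omega_k,\qquad M=\max(\lambda_1-\lambda_{n-1},\ \lambda_2-\lambda_n).$$
Since $\mu_k-\mu_{k+1}\ge M+t\ge t$, the weight $\rho$ is dominant. The coefficient $c_{\nu,\rho}^\kappa$ can be counted in the same space of arrays.

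\begin{lemma}\label{shift}
Let $\mathcal B$ be defined in the same way as $\mathcal A$, except that the inequalities $C_{ik}\ge0$ for $i\le k$ and $L_{kj}\ge0$ for $j\ge k$ are replaced by
$$C_{ik}\ge -t\quad(i\le k),\qquad L_{kj}\ge t\quad (j\ge k).$$
Then $c_{\nu,\rho}^\kappa=|\mathcal B|$.
\end{lemma}

\begin{proof}
Subtracting $t$ from $x_{11},\dots,x_{kk}$ is a bijection from arrays for $(\lambda,\mu,\kappa)$ to arrays for $(\nu,\rho,\kappa)$, and it fixes the entries off the diagonal. Under this bijection $a_{ij}$ grows by $t$ if $i<j\le k$, and is unchanged otherwise. For $i\le j$, the number $b_{ij}$ drops by $t$ if $i\le k$, and is unchanged otherwise. Hence each $C_{ik}$ grows by $t$, each $L_{kj}$ drops by $t$, and the remaining $C_{ij}$ and $L_{ij}$ stay the same. Now apply Theorem \ref{rule} to $(\nu,\rho,\kappa)$.
\end{proof}

The next lemma says that only one inequality of $\mathcal B$ can fail on $\mathcal A$, and that its failure forces slack in four other inequalities.

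\begin{lemma}\label{slack}
Let $x\in\mathcal A$, and put $s=t-L_{kk}$. Then $L_{kj}\ge t$ for all $j>k$. Moreover,
\begin{align}
x_{k,k+1}&\ge C_{k-1,k}+s, & x_{k-1,k}&\ge C_{kk}+s,\label{first}\\
L_{k-1,k-1}&\ge C_{k-1,k}+s, & L_{k-1,k}&\ge C_{kk}+s.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The entries of $x$ are nonnegative, and the column inequalities give $a_{ij}\le a_{i-1,j-1}\le\dots\le a_{0,j-i}$ for $i<j$. Therefore
\begin{equation}\label{bounds}
\lambda_j\le a_{ij}\le\lambda_{j-i}\qquad(0\le i<j\le n).
\end{equation}

For $k\le j\le n-1$ let $T_j=\sum_{l>j}x_{kl}$. Since $b_{kj}=\mu_k-T_j$ and $b_{k+1,j+1}\le\mu_{k+1}$, we have
\begin{equation}\label{lower}
L_{kj}\ge\mu_k-\mu_{k+1}-T_j\ge M+t-T_j .
\end{equation}
On the other hand $x_{kl}=a_{kl}-a_{k-1,l}$, and summing over $l>j$ gives
\begin{equation}\label{upper}
T_j=a_{k,j+1}-a_{k-1,n}-\sum_{l=j+1}^{n-1}C_{kl}\le a_{k,j+1}-\lambda_n .
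\end{equation}
If $j>k$, then $a_{k,j+1}\le\lambda_2$ by \eqref{bounds}. So $T_j\le M$, and \eqref{lower} yields $L_{kj}\ge t$. This is the first claim.

For $j=k$, inequality \eqref{lower} reads
\begin{equation}\label{tail}
T_k\ge M+s .
\end{equation}
It is immediate from the definitions that
\begin{equation}\label{equal}
x_{k,k+1}-C_{k-1,k}=a_{k,k+1}-a_{k-2,k}=x_{k-1,k}-C_{kk}.
\end{equation}
By \eqref{upper} and \eqref{bounds}, the middle expression is at least $T_k+\lambda_n-\lambda_2$. By \eqref{tail} this is at least $s$, which proves \eqref{first}.

To prove \eqref{second}, start from the inequality
$$0\le L_{k-1,n-1}=L_{k-1,k-1}+\sum_{l=k}^{n-1}x_{k-1,l}-T_k .$$
Summing as in \eqref{upper}, and using \eqref{bounds}, we get
$$\sum_{l=k}^{n-1}x_{k-1,l}=a_{k-1,k}-a_{k-2,n-1}-\sum_{l=k}^{n-2}C_{k-1,l}\le\lambda_1-\lambda_{n-1}-C_{k-1,k}.$$
Here the assumption $k\le n-2$ ensures that the term $C_{k-1,k}$ is present. The last two displays and \eqref{tail} give
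$$L_{k-1,k-1}-C_{k-1,k}\ge T_k-M\ge s .$$
Finally, by \eqref{equal},
$$L_{k-1,k}-L_{k-1,k-1}=x_{k-1,k}-x_{k,k+1}=C_{kk}-C_{k-1,k}.$$
So the two inequalities in \eqref{second} are equivalent, and both hold.
\end{proof}

\section{Parthasarathy-Ranga Rao-Varadarajan components}\label{prv}

For real vectors $u$ and $u'$ of the same length and the same sum, write $u'\preceq u$ if the decreasing rearrangement of $u'$ is below that of $u$ in dominance order. In that case $\sum f(u'_l)\le\sum f(u_l)$ for every convex function $f$, and $\max u'\le\max u$. Let $E_1,\dots,E_{n-1}$ be the raising Chevalley generators. We need two classical facts, which we state for $\mathfrak{gl}_n$.

\begin{theorem}\label{classical}
{\rm \cite{PRV}} \
Let $\lambda,\mu,\kappa$ be dominant weights.
\begin{enumerate}
\item[(a)] The coefficient $c_{\lambda,\mu}^\kappa$ is the dimension of the space of vectors of weight $\kappa-\lambda$ in $V_\mu$ which are killed by $E_l^{\lambda_l-\lambda_{l+1}+1}$ for every $l$.
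\item[(b)] The decreasing rearrangement of $\pi=(\lambda_1+\mu_n,\dots,\lambda_n+\mu_1)$ is the highest weight of a component of $V_\lambda\otimes V_\mu$. If $c_{\lambda,\mu}^\kappa>0$, then $\pi\preceq\kappa$.
\end{enumerate}
\end{theorem}

For $i<j$ put
$$\pi_{ij}(\lambda,\mu)=(\lambda_i+\mu_j,\ \lambda_{i+1}+\mu_{j-1},\ \dots,\ \lambda_j+\mu_i).$$
The following lemma is close in spirit to the necessary conditions of McNamara \cite{McN} and of Purbhoo and van Willigenburg \cite{PvW}, which also come from distinguished components.

\begin{lemma}\label{major}
Suppose that $\lambda+\mu=\nu+\rho$, and that the support of $V_\lambda\otimes V_\mu$ is contained in that of $V_\nu\otimes V_\rho$. Then $\pi_{ij}(\nu,\rho)\preceq\pi_{ij}(\lambda,\mu)$ for all $i<j$.
\end{lemma}

\begin{proof}
Put $w=\lambda+\mu$, and denote restriction to the positions $i,\dots,j$ by a bar. Let $\kappa$ agree with $w$ outside these positions, and let $\bar\kappa$ be the decreasing rearrangement of $\pi_{ij}(\lambda,\mu)$. All entries of $\bar\kappa$ lie between $w_j$ and $w_i$, so $\kappa$ is a partition.

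The difference $w-\kappa$ is a combination of the simple roots with indices $i,\dots,j-1$. Hence the space of weight $\kappa-\lambda=\mu-(w-\kappa)$ in $V_\mu$ lies in the $\mathfrak{gl}_{j-i+1}$-submodule $V_{\bar\mu}$ generated by the highest vector. The generators $E_l$ with $l<i$ or $l\ge j$ kill this submodule. By Theorem \ref{classical}(a) we get $c_{\lambda,\mu}^\kappa=c_{\bar\lambda,\bar\mu}^{\bar\kappa}$, and in the same way $c_{\nu,\rho}^\kappa=c_{\bar\nu,\bar\rho}^{\bar\kappa}$.

The first of these numbers is positive by Theorem \ref{classical}(b). By hypothesis the second is positive too. Theorem \ref{classical}(b), applied to $\bar\nu$ and $\bar\rho$, now gives $\pi_{ij}(\nu,\rho)\preceq\bar\kappa$.
\end{proof}

\begin{remark}
Rajan \cite{Raj} proved that a tensor product of irreducible modules determines its nontrivial factors. For two factors over $\mathfrak{sl}_n$, Lemma \ref{major} shows that the support alone determines them. Indeed, two products with the same support have the same highest weight. By the lemma, $\pi_{ij}(\lambda,\mu)$ and $\pi_{ij}(\nu,\rho)$ then agree as multisets for all $i<j$. Removing the entries which come from positions $i+1,\dots,j-1$, we find $S_{ij}(\lambda,\mu)=S_{ij}(\nu,\rho)$. Comparing lengths, we see that the coordinates of $\lambda-\mu$ have the same pairwise distances as those of $\nu-\rho$. Both vectors end in $0$, so $\nu-\rho=\pm(\lambda-\mu)$ and $\{\nu,\rho\}=\{\lambda,\mu\}$.
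\end{remark}

\section{Proof of the main theorems}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\kappa$. By Theorem \ref{rule} and Lemma \ref{shift}, it is enough to construct an injection $\mathcal A\to\mathcal B$. Let $z$ be the matrix with
$$z_{kk}=z_{k-1,k+1}=1,\qquad z_{k-1,k}=z_{k,k+1}=-1,$$
and with all other entries zero. Adding $z$ preserves \eqref{sums}. In the language of Knutson and Tao \cite{KT}, it changes a single entry of the hive.

\emph{Effect of the move.} When $z$ is added, $a_{k-1,k}$ and $b_{k-1,k}$ drop by one, $a_{k-1,k+1}$ and $b_{kk}$ grow by one, and the other $a_{ij}$ and $b_{ij}$ stay the same. So among the quantities restricted in the definitions of $\mathcal A$ and $\mathcal B$, exactly six decrease, each by one. They are $C_{k-1,k}$, $C_{kk}$ and
\begin{equation}\label{four}
x_{k,k+1},\qquad x_{k-1,k},\qquad L_{k-1,k-1},\qquad L_{k-1,k}.
\end{equation}
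The quantity $L_{kk}$ grows by one.

\emph{The injection.} Partition the set of arrays into cosets of $\mathbb Zz$. The set $\mathcal A$ is finite and is cut out by linear inequalities, so a coset which meets it does so in a string
$$x,\ x+z,\ \dots,\ x+mz .$$
Put $s=t-L_{kk}(x)$, and note that $s\le t$. If $s\le0$, leave the string where it is. If $s>0$, translate the whole string by $sz$. The resulting map preserves each coset and is injective on it, so it is injective on $\mathcal A$.

\emph{Why the image lies in $\mathcal B$.} If $s\le0$, then $L_{kk}\ge t$ along the string, and $L_{kj}\ge t$ for $j>k$ by Lemma \ref{slack}. So the string lies in $\mathcal B$.

Now let $s>0$, and put $c=\min(C_{k-1,k}(x),C_{kk}(x))$. Since $x+mz\in\mathcal A$, we have $m\le c$. A point of the translated string has the form $y=x+rz$ with $s\le r\le c+s$. We check the inequalities of $\mathcal B$ at $y$.
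\begin{itemize}
\item By Lemma \ref{slack}, the four quantities \eqref{four} are at least $c+s$ at $x$. Hence they are nonnegative at $y$.
\item The numbers $C_{k-1,k}(y)$ and $C_{kk}(y)$ are at least $c-r\ge-s\ge-t$.
\item We have $L_{kk}(y)=t-s+r\ge t$.
\item Every other inequality of $\mathcal B$ holds at $x$, either because $x\in\mathcal A$ or by the first claim of Lemma \ref{slack}. Its left side does not decrease when $z$ is added, so it holds at $y$.
\end{itemize}
Thus $y\in\mathcal B$. It follows that $c_{\lambda,\mu}^\kappa\le c_{\lambda+t\omega_k,\,\mu-t\omega_k}^\kappa$ for every $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{main} shows that (3) implies (1), and clearly (1) implies (2). Assume (2), and put $\mu=v\omega_2$, $\nu=\lambda+t\omega_2$, $\rho=(v-t)\omega_2$. The largest entries of $\pi_{1n}(\lambda,\mu)$ and $\pi_{2n}(\lambda,\mu)$ are
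$$\max(\lambda_1,\ \lambda_{n-1}+v)\qquad\text{and}\qquad\max(\lambda_2,\ \lambda_n+v).$$
The vectors $\pi_{1n}(\nu,\rho)$ and $\pi_{2n}(\nu,\rho)$ begin with $\lambda_1+t$ and $\lambda_2+t$. As $t>0$, Lemma \ref{major} forces $\lambda_1+t\le\lambda_{n-1}+v$ and $\lambda_2+t\le\lambda_n+v$. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{speyer} shows that (3) implies (1), and clearly (1) implies (2). Assume (2), and write $S'_{ij}=S_{ij}(\nu,\rho)$ and $w=\lambda+\mu$. The segments $S_{ij}$ and $S'_{ij}$ have the same midpoint $m_{ij}=(w_i+w_j)/2$. After we subtract $w_j$, the endpoints of $S_{ij}$ become $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$, and those of $S'_{ij}$ become $\nu_i-\nu_j$ and $\rho_i-\rho_j$. So (3) is equivalent to the inequalities $|S'_{ij}|\le|S_{ij}|$ between lengths.

Fix $i<j$. Since $(\lambda,\mu)$ is exposed, there is a point $p\in S_{ij}$ which is interior to none of the segments $S_{i+r,j-r}$ with $1\le r<(j-i)/2$. Consider the convex function $f(u)=|u-p|$. The sum of its values at the two endpoints of a segment $S$ with midpoint $m$ equals $\max(|S|,\,2|m-p|)$.

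The entries of $\pi_{ij}(\lambda,\mu)$ are the endpoints of the segments $S_{i+r,j-r}$ with $0\le r<(j-i)/2$, together with $w_{(i+j)/2}$ if $i+j$ is even. The same holds for $\pi_{ij}(\nu,\rho)$ and the primed segments. Put $d_r=2|m_{i+r,j-r}-p|$. Lemma \ref{major} gives
$$\sum_{0\le r<(j-i)/2}\max(|S'_{i+r,j-r}|,\ d_r)\ \le\sum_{0\le r<(j-i)/2}\max(|S_{i+r,j-r}|,\ d_r).$$
For $r\ge1$ the term on the right equals $d_r$, by the choice of $p$, so it does not exceed the corresponding term on the left. For $r=0$ the term on the right equals $|S_{ij}|$, because $p\in S_{ij}$. Hence $|S'_{ij}|\le|S_{ij}|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
If $n\le3$, there is no $r$ with $1\le r<(j-i)/2$. So every pair is exposed, and Theorem \ref{converse} applies.

Let $n\ge4$. The inequalities
$$\mu_2-\mu_3>\max(\lambda_1-\lambda_{n-1},\ \lambda_2-\lambda_n),\qquad \mu_1-\mu_n<\lambda_1-\lambda_n$$
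hold at $\lambda=(4,2,\dots,2,0)$, $\mu=(3,3,0,\dots,0)$. Being strict and homogeneous, they define a nonempty open cone of pairs of strictly dominant real weights. At each lattice point of this cone Theorem \ref{main} applies with $k=2$ and $t=1$. For $\nu=\lambda+\omega_2$ the number $\nu_1-\nu_n$ exceeds both $\lambda_1-\lambda_n$ and $\mu_1-\mu_n$. Hence $\nu\notin P_{\lambda,\mu}$, and the converse fails.

For the second cone put $\tau_i=2^{n-i}-1$. The sums $\tau_i+\tau_j$ with $i<j$ are distinct. So for all $(\lambda,\mu)$ in a sufficiently narrow open cone around $(\tau,\tau)$, the segments $S_{ij}$ are pairwise disjoint. Such pairs are exposed, and Theorem \ref{converse} applies to them.
\end{proof}

\begin{thebibliography}{PvW}

\bibitem[BM]{BM} F.~Bergeron and P.~McNamara, Some positive differences of products of Schur functions, arXiv:math/0412289.

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier and D.~Sagaki, Posets, tensor products and Schur positivity, \emph{Algebra Number Theory} \textbf{8} (2014), no.~4; arXiv:1210.6184.

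\bibitem[DP]{DP} G.~Dobrovolska and P.~Pylyavskyy, On products of $\mathfrak{sl}_n$ characters and support containment, \emph{J. Algebra} \textbf{316} (2007), 706--714.

\bibitem[Fus]{Fus} \emph{The dual fusion algebra: Algebraic properties and Schur positivity}, preprint, arXiv:2612.37094.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 1055--1090.

\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, Schur positivity and Schur log-concavity, \emph{Amer. J. Math.} \textbf{129} (2007), 1611--1622.

\bibitem[LN]{LN} T.~Le and S.~Nguyen, Skew hives, skew skeps, skew Schur log-concavity, arXiv:2608.13544.

\bibitem[McN]{McN} P.~McNamara, Necessary conditions for Schur-positivity, \emph{J. Algebraic Combin.} \textbf{28} (2008), 495--507.

\bibitem[PV]{PV} I.~Pak and E.~Vallejo, Combinatorics and geometry of Littlewood-Richardson cones, \emph{European J. Combin.} \textbf{26} (2005), 995--1008.

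\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} \textbf{85} (1967), 383--429.

\bibitem[PvW]{PvW} K.~Purbhoo and S.~van Willigenburg, On tensor products of polynomial representations, \emph{Canad. Math. Bull.} \textbf{51} (2008), 584--592.

\bibitem[Raj]{Raj} C.~S.~Rajan, Unique decomposition of tensor products of irreducible representations of simple algebraic groups, \emph{Ann. of Math.} \textbf{160} (2004), 683--704.

\bibitem[Spe]{Spe} D.~E.~Speyer, L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy, arXiv:2601.05007.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
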